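\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eps}{\epsilon}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\I}{\mathcal{I}}

\begin{document}

\title{The Perfectly Periodic Scheduling Problem: \\ $\eps$-Optimal Schedules via Aligned Templates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In perfectly periodic scheduling, every job recurs at exactly equal intervals and may not overlap other jobs on its machine. We minimize a weighted sum of the periods, plus an optional cost per execution. The guarantees known for this problem since the early 2000s tend to $1$ only when every job is a negligible part of the workload. We prove that it has a polynomial-time approximation scheme, both for unit-length jobs on any number of machines and for jobs of arbitrary lengths on any fixed number of machines. On one machine both schemes are efficient, and no fully polynomial scheme exists unless $\mathrm{P}=\mathrm{NP}$. Our algorithm adapts the pairwise alignment method that Segev introduced for joint replenishment: it guesses the rational relations among boundedly many representative periods, and attaches every job to one of them. For unit lengths, the bound on these relations is explicit. For arbitrary lengths it comes from a compactness argument, so that scheme is non-uniform in $\eps$.
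\end{abstract}

\tableofcontents

\section{Introduction}

Many systems serve a fixed population of recurring jobs with a shared resource. A channel broadcasts pages, a processor runs control loops, and a crew maintains equipment. Such systems are easiest to operate when each job recurs at exactly equal intervals, since two numbers then tell a client when it will be served. Schedules of this kind are called perfectly periodic, and have been studied since the early 1980s. We refer to \citet{WeiL83}, \citet{KorstAL96}, and \citet{BarNoyBNS02} for their history and applications.

The difficulty of optimizing these schedules is arithmetic. The cost of a job varies smoothly with its period. However, whether two jobs can share a machine depends on the greatest common divisor of their periods, which a tiny perturbation can destroy. A similar tension arises in the joint replenishment problem, where orders should coincide as often as possible. There, \citet{Segev23} obtained an approximation scheme by guessing the rational relations among a few representative intervals. We show that this idea also works when coincidences are forbidden.

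\subsection{Model formulation}

\paragraph{Lanes.} Time is divided into slots, indexed by the integers. For integers $1\le \ell\le P$ and $0\le s<P$, the \emph{lane} $(s,\ell,P)$ is the set of slots
\[ \{\, s+kP+r \;:\; k\in\mathbb{Z},\ 0\le r<\ell \,\} \ . \]
Its \emph{length} is $\ell$, its \emph{period} is $P$, and its \emph{utilization} is $\ell/P$. The $\ell$ slots with a given $k$ form its $k$-th \emph{occurrence}.

\paragraph{The perfectly periodic scheduling problem.} We are given $m$ identical machines and $n\ge m$ jobs. Job $i$ has a positive integer length $b_i$ and rational cost parameters $K_i\ge 0$ and $H_i>0$. A schedule gives each job a machine and a lane $(s_i,b_i,T_i)$, such that the lanes on each machine are pairwise disjoint. We wish to minimize
\[ \sum_{i\in[n]} C_i(T_i) \ , \qquad \text{where } \ C_i(T)=\frac{K_i}{T}+H_iT \ . \]
We write $\opt$ for the optimum, $|\I|$ for the binary input length, and $u_i=b_i/T_i$ for the utilization of job $i$.

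With $m=1$, $b_i=1$, and $K_i=0$, this is the average waiting time problem of \citet{BarNoyNP02}. With $K_i=0$ and $H_i=b_i/\tau_i^2$, where $\tau_i$ is a requested period, it is the average measure of \citet{BrakerskiNP06}, up to normalization. Positive values of $K_i$ are service costs, as in \citet{BarNoyBNS02}. We will use three immediate facts.

\begin{claim} \label{clm:basic}
The following properties hold:
\begin{enumerate}
\item $C_i(\theta T)\le\max\{\theta,1/\theta\}\cdot C_i(T)$ for every $\theta>0$.
\item The utilizations on each machine sum to at most $1$.
\item No job is longer than the smallest period on its machine.
\end{enumerate}
\end{claim}

\subsection{Known results and open questions} \label{subsec:related}

\paragraph{Tree schedules.} Known algorithms build hierarchical round-robin schedules and compare them with the relaxation that keeps only item~2 of Claim~\ref{clm:basic}. Consider unit lengths, $m=1$, and $K_i=0$, and let $a_1=\max_i\sqrt{H_i}/\sum_i\sqrt{H_i}$ be the largest utilization in this relaxation. Improving on \citet{KhannaZ00}, \citet{BarNoyNP02} obtained a factor of $1+O(a_1^{1/3})$ for small $a_1$, and constant factors otherwise. They also showed that the relaxation has a gap of at least $1+a_1^2$, so it cannot certify an approximation scheme. \citet{BarNoyDP04} gave heuristics and an exponential-time algorithm for the best tree schedule. \citet{BrakerskiNP06} introduced arbitrary lengths and multiple machines. Their guarantees approach $1$ when the longest job is negligible compared with the shortest requested period.

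\paragraph{Intractability results.} Deciding whether prescribed periods can be met exactly is strongly NP-complete \citep{KorstAL96,BarNoyBNS02}. Kobayashi, Lin, and Swernofsky recently showed that this holds even for unit lengths and total utilization exactly $1$; see \citet[Sec.~1]{FotakisEtAl26}. When periods are prescribed and the number of machines is minimized, \citet{EisenbrandEtAl10} ruled out a factor of $n^{1-\eps}$. These reductions depend on the exact values of the periods, and so they leave the following question open:
\begin{quote}
{\em When periods may be chosen, is perfectly periodic scheduling APX-hard, or can it be approximated arbitrarily well?}
\end{quote}

\paragraph{Schemes for relaxed models.} Approximation schemes are known when the gaps between executions may vary. Examples are data broadcast with unit lengths \citep{KenyonSY00}, recharging bandits \citep{ImmorlicaK18}, and pinwheel scheduling \citep{KleinbergM26}. Like ours, these schemes separate frequent jobs from rare ones by isolating a light band of medium jobs. However, their treatment of that band is unavailable to us. Our jobs cannot be omitted, and inserting idle slots for them, as Kleinberg and Mishra do, changes the gaps of other jobs. To our knowledge, no approximation scheme was known for exact periods, even with unit lengths and one machine.

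\subsection{Main results}

We answer the above question by giving approximation schemes that compete with all perfectly periodic schedules, whether or not they come from trees.

\begin{theorem} \label{thm:unit}
For unit-length jobs and any $\eps\in(0,\frac12]$, a schedule of cost at most $(1+\eps)\cdot\opt$ can be computed in $(m+1)^{f(\eps)}\cdot|\I|^{O(1)}$ time, where $f$ is an explicit function.
\end{theorem}

\begin{theorem} \label{thm:general}
For every $\eps\in(0,\frac12]$, there are a constant $f(\eps)$ and an algorithm that, for jobs of arbitrary lengths, computes a schedule of cost at most $(1+\eps)\cdot\opt$ in $(f(\eps)\cdot|\I|)^{O(m)}$ time.
\end{theorem}

\paragraph{Dependence on the accuracy.} Both theorems use the same algorithm, which takes $\eps$ and an integer $\Psi$ as parameters. For Theorem~\ref{thm:unit}, we give a formula for $\Psi$, of tower type. For Theorem~\ref{thm:general}, we prove that a suitable $\Psi$ exists and depends only on $\eps$, but we do not know how to compute it. Section~\ref{subsec:together} nevertheless gives a single explicit polynomial-time algorithm for one machine whose ratio tends to $1$ as $n\to\infty$. It also extends Theorem~\ref{thm:general} to continuous time.

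\paragraph{Computational characterization.} For $m=1$, both theorems give efficient polynomial-time approximation schemes. The next lemma, proved in Section~\ref{subsec:proof_fptas}, shows that a super-polynomial dependence on $1/\eps$ is unavoidable.

\begin{lemma} \label{lem:fptas}
Unless $\mathrm{P}=\mathrm{NP}$, there is no fully polynomial-time approximation scheme, even when $m=1$, $b_i=1$, and $K_i=0$.
\end{lemma}

\paragraph{Outline.} Section~\ref{sec:algorithm} describes the algorithm. Section~\ref{sec:analysis} proves that one of its guesses is near-optimal. Section~\ref{sec:proofs} contains the deferred proofs.

\section{Algorithmic Overview: Aligned Templates} \label{sec:algorithm}

We explain the plan in Section~\ref{subsec:plan} and define its objects in Section~\ref{subsec:templates}. Sections~\ref{subsec:guess} and~\ref{subsec:final} give the algorithm. Throughout,
\[ Q=\left\lceil \frac{50}{\eps}\right\rceil\ge100 \ , \qquad \gamma=\frac1Q \ , \qquad \beta=1+\gamma \ . \]

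\subsection{High-level plan} \label{subsec:plan}

\citet{Segev23} calls two intervals $\Psi$-aligned when their least common multiple is at most $\Psi$ times each of them. His algorithm guesses these relations among boundedly many representatives, after which each connected group of representatives has only one free parameter, its scale. Every item then either adopts a representative interval or is rounded to a large multiple of one. We take this architecture from his work, and look for representative lanes with three properties:
\begin{enumerate}
\item {\em Alignment:} On each machine, all offsets, lengths, and periods are bounded integer multiples of one scale. In particular, all these periods are pairwise $\Psi$-aligned.
\item {\em Disjointness:} Representatives on the same machine never meet.
\item {\em Assignability:} The jobs can be packed into the representatives at near-optimal cost.
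\end{enumerate}
In joint replenishment, pairs that are not $\Psi$-aligned can be ignored, because they rarely coincide. Here, a single coincidence makes the schedule infeasible. Moreover, an optimal schedule may contain many short, frequent jobs whose periods have huge least common multiples. The main task of our analysis is to show that such schedules can be replaced by boundedly aligned ones.

\subsection{Preliminaries: Templates, options, and loads} \label{subsec:templates}

\paragraph{Templates.} A \emph{template} is a set of pairwise disjoint lanes, each labeled \emph{private}, \emph{parallel}, or \emph{rotating}. Lanes of the last two kinds are \emph{shared}. A template is \emph{$\Psi$-bounded} when all its periods are at most $\Psi$. It then has at most $\Psi$ lanes, so there are at most $N_\Psi=(3\Psi^3+1)^{\Psi}$ such templates, including the empty one.

Two operations preserve disjointness. \emph{Scaling} a template by a positive integer $\kappa$ replaces each lane $(s,\ell,P)$ by $(\kappa s,\kappa\ell,\kappa P)$. \emph{Splitting} a lane into $q$ parts replaces it by the lanes $(s+rP,\ell,qP)$ for $0\le r<q$.

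\paragraph{Options.} Define the set of multipliers
\[ \G=\{\, Q^2\cdot c\cdot 2^k \;:\; c\in\{Q,\ldots,2Q-1\},\ k\ge0 \,\} \ . \]
It meets $[y,\beta y]$ for every $y\ge Q^3$. An \emph{option} for job $i$ consists of a lane $(s,\ell,P)$, a period for the job, and a load on that lane, as follows:
\begin{itemize}
\item A \emph{private} lane with $b_i\le\ell$ offers period $P$ at load $1$.
\item A \emph{parallel} lane with $b_i\le\gamma\ell$ offers period $P$ at load $b_i/\ell$.
\item A \emph{rotating} lane with $b_i\le\ell$ offers period $gP$ for every $g\in\G$. The load is $1/g$ when $b_i>\gamma\ell$, and $b_i/(\ell g)$ otherwise.
\end{itemize}
Thus, every option in a shared lane has load at most $\gamma$.

An \emph{assignment} chooses one option per job, and its cost is that of the chosen periods. It is \emph{admissible} when the total load is at most $1$ on each private lane and at most $1-4\gamma$ on each shared lane. We call these bounds the \emph{capacities}.

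\subsection{Guessing the alignment} \label{subsec:guess}

Running all jobs in turn on one machine shows that $\opt\le\mathrm{UB}=\sum_iC_i(b_1+\cdots+b_n)$. Hence, an assignment of cost at most $2\cdot\opt$ uses only periods up to $T_{\max}=2\cdot\mathrm{UB}/\min_iH_i$, and we discard all options with larger periods. Since $\log T_{\max}=O(|\I|)$, each job has $O(Q|\I|)$ options per lane.

Let $\K=\{\lceil\beta^k\rceil:k\ge0\}$. This set contains $1$, and it meets $[y,\beta^2y]$ for every $y\ge Q$. For each machine, we guess a $\Psi$-bounded template and a scale $\kappa\in\K$ with $\kappa\le T_{\max}$. There are $O(N_\Psi Q|\I|)^m$ guesses. For unit lengths we use only $\kappa=1$. It then suffices to guess how many machines use each template, which leaves at most $(m+1)^{N_\Psi}$ guesses.

\subsection{The final schedule} \label{subsec:final}

For each guess, we solve the following linear program over the options $o$ in the scaled templates:
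\begin{equation} \label{eqn:LP} \tag{LP}
\begin{array}{lll}
\min & \sum_o \cost(o)\cdot x_o \\[2pt]
\text{s.t.} & \sum_{o\text{ of job }i}x_o=1 & \text{for every job } i \\[2pt]
& \sum_{o\text{ in lane }j}\mathrm{load}(o)\cdot x_o\le\mathrm{capacity}(j) \quad & \text{for every lane } j \\[2pt]
& x\ge0
\end{array}
\end{equation}
When this program is feasible, the next two lemmas turn its optimum into a schedule. They are proved in Sections~\ref{subsec:proof_round} and~\ref{subsec:proof_pack}. We return the cheapest schedule found.

\begin{lemma} \label{lem:round}
Given a feasible solution to \eqref{eqn:LP}, we can compute in polynomial time an assignment of no greater cost, with at most one job in each private lane and a load of at most $1-3\gamma$ on each shared lane.
\end{lemma}

\begin{lemma} \label{lem:pack}
Given such an assignment, we can compute in polynomial time a feasible schedule in which every job has exactly the period of its option.
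\end{lemma}

\section{Analysis} \label{sec:analysis}

It remains to show that some guess has a cheap admissible assignment. We argue for each machine separately. Say that a template \emph{serves} a single-machine schedule $S$ at scale $\kappa$ when, after scaling by $\kappa$, it has an admissible assignment of the jobs of $S$ that costs at most $\beta^{20}\cdot\cost(S)$. The \emph{share} of a set of jobs is its fraction of $\cost(S)$.

\begin{lemma} \label{lem:unit}
Let $a_0=1$, $a_{k+1}=Q^3\cdot a_k!$, and $N=9Q^4+a_Q$. Every single-machine schedule of unit-length jobs is served at scale $1$ by an $a_{Q+N}$-bounded template.
\end{lemma}

\begin{lemma} \label{lem:general}
There is an integer $\Psi$, depending only on $Q$, such that every single-machine schedule is served by a $\Psi$-bounded template at some scale in $\K$.
\end{lemma}

Both proofs fill shared lanes through the next claim, which is proved in Section~\ref{subsec:proof_fill}.

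\begin{claim} \label{clm:fill}
Consider a set of jobs with weights $u_i>0$ and a set of unused shared lanes with weights $v_j>0$, where $\sum_iu_i\le\beta\sum_jv_j$. Suppose that each job $i$ has a designated option in each lane $j$, of load at most $\beta^{-7}u_i/v_j$. Then every job can be given one of its designated options without exceeding any capacity.
\end{claim}

\subsection{Bounded alignment: Unit lengths} \label{subsec:unit}

\paragraph{Intent.} We prove Lemma~\ref{lem:unit}. Frequent jobs keep their lanes, and rare jobs fill the slots that remain. Room for the jobs in between is obtained by halving the frequency of one cheap job.

\paragraph{Choosing a band.} Let $B_k$ be the set of jobs with periods in $(a_k,a_{k+1}]$. If one of $B_0,\ldots,B_{Q-1}$ is empty, let $k$ be its index. Otherwise, one of these sets has share at most $\gamma$. We pick a job in it as the \emph{donor}, and denote its period by $P\le a_Q$. Among the $N$ sets $B_Q,\ldots,B_{Q+N-1}$, fewer than $9Q^4$ have share above $\gamma^4/9$, and fewer than $a_Q$ have utilization above $1/a_Q$. In this case, let $k$ be the index of a set that exceeds neither bound.

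\paragraph{Frequent and rare jobs.} Each job with $T_i\le a_k$ keeps its lane as a private one. All these periods divide $L=a_k!$. Each residue class modulo $L$ that these jobs leave idle becomes a rotating lane of length $1$ and weight $v_j=1/L$.

The jobs with $T_i>a_{k+1}=Q^3L$ occupy only idle slots, so their utilizations sum to at most $\sum_jv_j$. In every such lane, designate for job $i$ a period $T\in[\beta^7T_i,\beta^8T_i]$. Its load is $L/T\le\beta^{-7}u_i/v_j$, so Claim~\ref{clm:fill} assigns all these jobs.

\paragraph{Medium jobs.} If a donor was chosen, we split its lane into two parts. The first is private and holds the donor, now with period $2P$. The second is rotating, and has weight $v=1/P$, which is at least the utilization of $B_k$. Each $i\in B_k$ has $T_i>P$, so this lane offers it a period $T\in[8Q^3T_i,9Q^3T_i]$. The load is $2P/T\le\beta^{-7}u_i/v$, and Claim~\ref{clm:fill} applies again.

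\paragraph{Cost.} All periods of the template are at most $a_{Q+N}$. By Claim~\ref{clm:basic}, the assignment costs at most $\beta^8+\gamma+9Q^3\cdot\gamma^4/9\le\beta^{20}$ times $\cost(S)$. \qed

\subsection{Bounded alignment: Arbitrary lengths} \label{subsec:general}

\paragraph{Intent.} We prove Lemma~\ref{lem:general}. Short jobs may now have arbitrarily many distinct small periods, so the frequent jobs can no longer be kept in place. Instead, we take the template from the schedule of a \emph{different} instance.

Suppose that the lemma fails. Then, for each $M$, there are a set of jobs and a single-machine schedule $S_M$ for them that no $M$-bounded template serves at any scale in $\K$. We will construct one template that serves infinitely many of these schedules. This is a contradiction once $M$ exceeds its largest period. We pass to subsequences several times, and ``for large $M$'' always refers to the current subsequence.

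\paragraph{Step 1: Rows, columns, and cells.} Let $t_M$ be the smallest period in $S_M$. By Claim~\ref{clm:basic}, all lengths in $S_M$ are at most $t_M$. We may assume that either $t_M\to\infty$ (the \emph{growing case}) or $t_M=t$ for all $M$ (the \emph{constant case}). Job $i$ of $S_M$ has a \emph{row} $\lambda_i$ and a \emph{column} $\pi_i$, given by
\[ \lambda_i=\begin{cases}\lfloor\log_\beta(t_M/b_i)\rfloor & \text{in the growing case}\\ t-b_i & \text{in the constant case}\end{cases} \qquad\text{and}\qquad \pi_i=\lfloor\log_\beta(T_i/t_M)\rfloor \ . \]
Thus, later rows hold shorter jobs and later columns hold rarer jobs. The \emph{cell} of job $i$ is the pair $(\lambda_i,\pi_i)$.

The jobs in a fixed cell have utilizations bounded below by a positive constant, so their number is bounded. By a diagonal argument, we may assume the following:
\begin{itemize}
\item The share and the utilization of every row, column, and cell converge.
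\item The number of jobs in every cell is eventually constant.
\item Every row, column, and cell is either eventually empty or eventually nonempty. In the latter case we call it \emph{persistent}.
\end{itemize}
The limiting shares of the rows sum to at most $1$. The same holds for columns, and for utilizations. We can therefore choose $A_0$ such that
\begin{equation} \label{eqn:cheap}
\text{the limiting shares of all rows and columns of index at least $A_0$ sum to less than } \gamma^4/9 \ .
\end{equation}
In the constant case, we also take $A_0\ge t$, so that no job has a row of index $A_0$ or more.

\paragraph{Step 2: Donors.} We select finitely many rows, columns, and cells as \emph{donors}:
\begin{itemize}
\item The \emph{donor row} is a persistent row of index at least $A_0$ whose limiting utilization is largest among such rows. There is none if no such row exists.
\item The \emph{donor column} is defined in the same way.
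\item The \emph{donor cells} are the coordinatewise minimal elements among persistent cells $(\lambda,\pi)$ with $\max\{\lambda,\pi\}\ge A_0$. They are finitely many, since every subset of $\mathbb{N}^2$ has finitely many minimal elements \citep{Dickson13}. Each has positive limiting utilization.
\end{itemize}
Let $\delta$ be half the smallest positive limiting utilization of a donor, with $\delta=1$ if there is no such donor. Choose $A$ larger than $A_0$ and than all indices of donors, such that
\begin{equation} \label{eqn:light}
\text{the limiting utilizations of all rows and columns of index at least $A$ sum to less than } \delta \ .
\end{equation}

\paragraph{Step 3: The reference schedule.} The \emph{type} of job $i$ is $(\min\{\lambda_i,A\},\min\{\pi_i,A\})$. Let $U_M(\theta)$ be the total utilization of type $\theta$ in $S_M$. As there are finitely many types, we may assume that each $U_M(\theta)$ converges, and is either always zero or always positive. Fix $M_0$ so large that in $S_{M_0}$:
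\begin{enumerate}
\item[(a)] Every cell with both indices below $A$ has its eventual number of jobs.
\item[(b)] Every donor is nonempty, and has utilization at least $\delta$ if its limiting utilization is positive.
\item[(c)] $\beta\cdot U_{M_0}(\theta)>\lim_MU_M(\theta)$ for every type $\theta$ with a positive limit.
\end{enumerate}
For large $M$, we then have
\begin{equation} \label{eqn:types}
U_M(\theta)\le\beta\cdot U_{M_0}(\theta) \qquad\text{for every type } \theta \ .
\end{equation}
For positive limits, this follows from~(c). For a zero limit, either both sides vanish, or the right side is a positive constant and the left side tends to zero.

Finally, let $\hat T$ be the largest period in $S_{M_0}$, and choose $A'>A$ with $\beta^{A'}\ge2Q^3\hat T$.

\paragraph{Step 4: The template.} Start with the lanes of $S_{M_0}$. Each inherits the row, column, and type of its job, and its weight $v_j$ is the utilization of that job. A lane of type $(\lambda,\pi)$ is labeled
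\[ \text{private if } \lambda,\pi<A \ , \qquad \text{parallel if } \lambda=A \text{ and } \pi<A \ , \qquad \text{rotating if } \pi=A \ . \]
Call a type \emph{cheap} when one of its coordinates lies in $[A_0,A)$. We split every lane of a cheap type into four parts. Its \emph{main part} keeps the above label. The other three are rotating \emph{spare parts}, one reserved for the row of the lane, one for its column, and one for its cell. An unsplit lane is its own main part. All lanes of donors have cheap types, and therefore have spare parts. This template is $4\hat T$-bounded and does not depend on $M$.

We now fix a large $M$ and choose the scale. In the constant case, $\kappa=1$. In the growing case, we take $\kappa\in\K$ with $\kappa t_{M_0}/t_M\in[\beta^8,\beta^{10}]$, which exists for large $M$. Let $\ell_j$ and $P_j$ be the length and period of lane $j$ after scaling but before splitting, so that $v_j=\ell_j/P_j$. For every job $i$ of $S_M$, the definitions of rows and columns give:
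\begin{enumerate}
\item[(F1)] If $\lambda_j\le\lambda_i$, then $b_i\le\ell_j$. If $\lambda_j=\lambda_i$, then also $\ell_j\le\beta^{11}b_i$.
\item[(F2)] If $\pi_j\le\pi_i$, then $P_j\le\beta^{11}T_i\le2T_i$. If $\pi_j=\pi_i$, then also $P_j\ge T_i/\beta$, and in the growing case $P_j\ge\beta^7T_i$.
\item[(F3)] If $\lambda_i\ge A'$, then $b_i\le\gamma\ell_j$. If $\pi_i\ge A'$, then $T_i\ge Q^3P_j$.
\end{enumerate}
For (F3), note that $\ell_j/t_M\ge1/\hat T$ and $P_j/t_M\le2\hat T$.

\paragraph{Step 5: Regular jobs.} A job of $S_M$ is \emph{medium} when its row or column lies in $[A,A')$, and \emph{regular} otherwise. We assign the regular jobs of each type to the main parts of the lanes of that type. These parts have periods $\mu P_j$, where $\mu=4$ for cheap types and $\mu=1$ for the others.
\begin{itemize}
\item {\em Both $\lambda_i<A$ and $\pi_i<A$.} By~(a), this cell has as many jobs as private lanes, and we match them arbitrarily. Each job fits by (F1), and by (F2) its new period lies in $[T_i/\beta,\,\mu\beta^{11}T_i]$.

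\item {\em $\lambda_i\ge A'$ and $\pi_i<A$.} This occurs only in the growing case. By (F3), the job has an option in every parallel lane of its type. By (F2), the period lies in $[T_i,\,\mu\beta^{11}T_i]$, and the load is
\[ \frac{b_i}{\ell_j}=\frac{T_i}{P_j}\cdot\frac{u_i}{v_j}\le\beta^{-7}\cdot\frac{u_i}{v_j} \ . \]

\item {\em $\pi_i\ge A'$.} By (F1) and (F3), the job fits in every rotating lane of its type, and we can designate a multiplier $g\in[\beta^{18}T_i/P_j,\,\beta^{19}T_i/P_j]$. The period lies in $[T_i,\,\mu\beta^{19}T_i]$. If $\lambda_i<A$, then by (F1) the load is at most
\[ \frac1g\le\beta^{-18}\cdot\frac{\ell_j}{b_i}\cdot\frac{u_i}{v_j}\le\beta^{-7}\cdot\frac{u_i}{v_j} \ . \]
If $\lambda_i\ge A'$, then by (F3) the load is $b_i/(\ell_jg)\le\beta^{-18}u_i/v_j$.
\end{itemize}
In the last two cases, inequality~\eqref{eqn:types} and Claim~\ref{clm:fill} assign all regular jobs of the type.

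\paragraph{Step 6: Medium jobs.} Only finitely many rows, columns, and cells have indices below $A'$. For large $M$, those among them that contain jobs are persistent. We can thus send each medium job to a donor, as follows:
\begin{itemize}
\item If $\lambda_i<A'$ and $\pi_i<A'$, its cell is persistent and has an index of at least $A$. We send the job to a donor cell that is coordinatewise no larger.
\item If $\lambda_i\in[A,A')$ and $\pi_i\ge A'$, we send it to the donor row.
\item If $\pi_i\in[A,A')$ and $\lambda_i\ge A'$, we send it to the donor column.
\end{itemize}
In each case, (F1)--(F3) give $b_i\le\ell_j$ and $P_j\le2T_i$ for every lane $j$ of the receiving donor.

We claim that, for large $M$, the jobs sent to a donor have total utilization at most the total weight of its lanes. If the limiting utilization of the donor is positive, this weight is at least $\delta$ by~(b), whereas all medium jobs together have utilization below $\delta$ by~\eqref{eqn:light}. Otherwise, the donor is a row or a column; say it is a row. By its choice, all rows of index at least $A_0$ have zero limiting utilization. The utilization of rows $A,\ldots,A'-1$ therefore tends to zero, while the weight of the donor is a positive constant by~(b).

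For each donor, we use the spare parts reserved for it, which have periods $4P_j$. Since $P_j\le2T_i$, we have $8Q^3T_i/(4P_j)\ge Q^3$. We can therefore designate a period $T\in[8Q^3T_i,\,9Q^3T_i]$, with multiplier $g=T/(4P_j)$. Whether or not $b_i>\gamma\ell_j$, the load is at most
\[ Q\cdot\frac{b_i}{\ell_j}\cdot\frac{4P_j}{T}\le\frac{1}{2Q^2}\cdot\frac{u_i}{v_j}\le\beta^{-7}\cdot\frac{u_i}{v_j} \ . \]
Claim~\ref{clm:fill} now assigns all medium jobs. Different donors use different spare parts, so the entire assignment is admissible.

\paragraph{Step 7: Cost.} Every medium job, and every regular job of a cheap type, has its row or column in $[A_0,A')$. By~\eqref{eqn:cheap}, these jobs have share at most $\gamma^4/9$ for large $M$. By Claim~\ref{clm:basic}, their costs grow by a factor of at most $9Q^3$, and all other costs grow by a factor of at most $\beta^{19}$. The assignment thus costs at most $(\beta^{19}+\gamma)\cdot\cost(S_M)\le\beta^{20}\cdot\cost(S_M)$. Our template serves $S_M$ for all large $M$, which is the desired contradiction. \qed

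\subsection{Putting it all together} \label{subsec:together}

\paragraph{Proof of Theorems~\ref{thm:unit} and~\ref{thm:general}.} Take $\Psi$ from Lemma~\ref{lem:unit} or Lemma~\ref{lem:general}, and apply that lemma to each nonempty machine of an optimal schedule. We obtain an admissible assignment of cost at most $\beta^{20}\cdot\opt\le e^{0.4\eps}\cdot\opt\le(1+\eps)\cdot\opt$. Its periods are at most $T_{\max}$, and hence so are its scales. It is therefore a feasible solution to \eqref{eqn:LP} for one of our guesses. By Lemmas~\ref{lem:round} and~\ref{lem:pack}, the returned schedule costs no more. The running times follow from the counts in Section~\ref{subsec:guess}. \qed

\paragraph{An algorithm without parameters.} For $m=1$, run the algorithm for all integers $Q\ge100$ and $\Psi\ge1$ that are at most $\log\log n$. Return the cheapest schedule found, or the round-robin schedule if there is none. This takes polynomial time. For each $\eps$, the pair used in Theorem~\ref{thm:general} is among those tried once $n$ is large enough, so the approximation ratio tends to $1$.

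\paragraph{Continuous time.} Theorem~\ref{thm:general} also holds when lengths are rational and periods and offsets may be real. Take a schedule within factor $\beta$ of the infimum. On each machine the periods have rational ratios, as otherwise two jobs would collide. Stretch time on that machine by a factor in $(1,\beta]$ that makes the periods rational, and use the resulting slack to make the offsets rational. In a sufficiently small time unit all data are now integers, so Lemma~\ref{lem:general} applies.

Returning to the original unit, round each scale up to an integer power of $\beta$, keeping the multipliers $g$. No load increases, and the cost grows by a factor of at most $\beta$. It thus suffices to guess scales among the powers of $\beta$ in $[\min_ib_i/\Psi,\,T_{\max}]$. Lemmas~\ref{lem:round} and~\ref{lem:pack} do not use the integrality of lengths, and the final ratio is $\beta^{23}\le1+\eps$.

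\section{Additional Proofs} \label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:fptas}} \label{subsec:proof_fptas}

Given positive integers $d_1,\ldots,d_n$ with $\sum_i1/d_i=1$, it is strongly NP-complete to decide whether unit jobs can run on one machine with exactly these periods (see Section~\ref{subsec:related}). Set $K_i=0$ and $H_i=1/d_i^2$. Every schedule has $\sum_i1/T_i\le1$, and therefore
\[ \sum_iC_i(T_i)-1 \;\ge\; \sum_i\left(\frac{T_i}{d_i^2}+\frac1{T_i}-\frac2{d_i}\right) \;=\; \sum_i\frac{(T_i-d_i)^2}{T_id_i^2} \ . \]
If $T_i=d_i$ for all $i$, the cost is $1$. If $T_i\ne d_i$ for some $i$, then $(T_i-d_i)^2/T_i\ge1/(d_i+1)$, so the cost is at least $1+1/(2\max_id_i^3)$. A fully polynomial scheme would distinguish these cases in pseudo-polynomial time. \qed

\subsection{Proof of Lemma~\ref{lem:round}} \label{subsec:proof_round}

We use the rounding method of \citet{ShmoysT93}. For each lane, sort its options by nonincreasing load, lay them out as consecutive intervals of lengths $x_o$, and cut the result into buckets of length $1$. The pieces form a fractional matching of all jobs into buckets, in which each edge carries an option and its cost. The bipartite matching polytope is integral, so a minimum-cost matching of all jobs costs no more than $x$.

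A private lane has at most one bucket, and so it receives at most one job. In a shared lane, the option taken from the first bucket has load at most $\gamma$. The option taken from any later bucket has load at most the average load in the preceding bucket, which is full. The total load is thus at most $\gamma+(1-4\gamma)$. \qed

\subsection{Proof of Lemma~\ref{lem:pack}} \label{subsec:proof_pack}

A private lane simply runs its job. The jobs of a parallel lane have total length at most $\ell$, and run consecutively in each occurrence. For a rotating lane, we use a two-level tree of the kind employed by \citet{BarNoyNP02} and \citet{BrakerskiNP06}.

\paragraph{Forming batches.} Each job with $b_i>\gamma\ell$ is a batch by itself. For each multiplier $g$, we pack the remaining jobs with this multiplier into batches of total length at most $\ell$, opening a new batch only when the next job does not fit. For each $g$, all but one of these batches have length above $(1-\gamma)\ell$. Since $\sum_{g\in\G}1/g\le2\gamma^2$,
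\[ \sum_{\text{batches}}\frac1g \;\le\; \frac{1-3\gamma}{1-\gamma}+2\gamma^2 \;\le\; 1-\gamma \ . \]

\paragraph{Allocating occurrences.} It suffices to give each batch a residue class modulo its multiplier $g$, with all these classes disjoint. The batch then runs in the occurrences whose indices lie in its class, and its jobs have period $gP$.

For each $c\in\{Q,\ldots,2Q-1\}$, let $\rho_c$ be the sum of $1/g$ over the batches whose multipliers have the form $Q^2c\,2^k$. Reserve $\lceil Q^2\rho_c\rceil$ classes modulo $Q^2$ for these batches. In total, at most $Q^2(1-\gamma)+Q=Q^2$ classes are reserved, as required.

Now process the batches of each $c$ in nondecreasing order of $g$. When a batch is reached, all moduli used so far for this $c$ divide $g$. The unused part of the reservation is therefore a union of classes modulo $g$. Its density is at least $1/g$, so it contains such a class. To run in polynomial time, we store the unused part as a list of disjoint classes, starting with modulus $Q^2c$, and repeatedly halve one of them until its modulus is $g$. \qed

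\subsection{Proof of Claim~\ref{clm:fill}} \label{subsec:proof_fill}

Assign the jobs one at a time, each to any lane where its designated option fits. Suppose that some job fits nowhere. Its loads are at most $\gamma$, so every lane already has load above $1-5\gamma$. Multiplying by $v_j$ and summing over the lanes gives
\[ (1-5\gamma)\sum_jv_j \;<\; \beta^{-7}\sum_iu_i \;\le\; \beta^{-6}\sum_jv_j \ . \]
This is impossible, since $\beta^6(1-5\gamma)\ge(1+6\gamma)(1-5\gamma)\ge1$ for $\gamma\le1/100$. \qed

\section{Concluding Remarks}

We close with three questions that our arguments leave open.

\paragraph{Effective bounds?} The bound in Lemma~\ref{lem:unit} is enormous, and Lemma~\ref{lem:general} gives no bound at all. Any computable bound in the latter would make Theorem~\ref{thm:general} uniform in $\eps$. The main obstacle appears to be the case where all frequent jobs are very short, and their periods must jointly leave gaps for long, rare jobs.

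\paragraph{The maximum measure?} \citet{BrakerskiNP06} also study the objective $\max_iT_i/\tau_i$. Our proofs stretch a set of cheap jobs by a large factor, which this objective does not allow. We do not know whether it has an approximation scheme, even for unit lengths.

\paragraph{Many machines with long jobs?} Lemma~\ref{lem:general} holds for any number of machines, but our algorithm guesses a separate scale for each of them. A more economical search over these scales would extend Theorem~\ref{thm:general} to the case where $m$ is part of the input.

\begin{thebibliography}{99}

\bibitem[Bar-Noy et~al.(2002a)]{BarNoyBNS02}
A.~Bar-Noy, R.~Bhatia, J.~Naor, and B.~Schieber. Minimizing service and operation costs of periodic scheduling. \emph{Mathematics of Operations Research}, 27(3):518--544, 2002.

\bibitem[Bar-Noy et~al.(2002b)]{BarNoyNP02}
A.~Bar-Noy, A.~Nisgav, and B.~Patt-Shamir. Nearly optimal perfectly periodic schedules. \emph{Distributed Computing}, 15(4):207--220, 2002.

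\bibitem[Bar-Noy et~al.(2004)]{BarNoyDP04}
A.~Bar-Noy, V.~Dreizin, and B.~Patt-Shamir. Efficient algorithms for periodic scheduling. \emph{Computer Networks}, 45(2):155--173, 2004.

\bibitem[Brakerski et~al.(2006)]{BrakerskiNP06}
Z.~Brakerski, A.~Nisgav, and B.~Patt-Shamir. General perfectly periodic scheduling. \emph{Algorithmica}, 45(2):183--208, 2006.

\bibitem[Dickson(1913)]{Dickson13}
L.~E. Dickson. Finiteness of the odd perfect and primitive abundant numbers with $n$ distinct prime factors. \emph{American Journal of Mathematics}, 35(4):413--422, 1913.

\bibitem[Eisenbrand et~al.(2010)]{EisenbrandEtAl10}
F.~Eisenbrand, N.~H\"ahnle, M.~Niemeier, M.~Skutella, J.~Verschae, and A.~Wiese. Scheduling periodic tasks in a hard real-time environment. In \emph{Proceedings of ICALP}, 2010.

\bibitem[Fotakis et~al.(2026)]{FotakisEtAl26}
D.~Fotakis, S.~Kanellopoulos, G.~Mitropoulos, A.~Pagourtzis, C.~Papadimitriou, C.~Pergaminelis, and T.~Tolias. Pinwheel scheduling is PSPACE-complete. arXiv:2611.34869, 2026.

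\bibitem[Immorlica and Kleinberg(2018)]{ImmorlicaK18}
N.~Immorlica and R.~Kleinberg. Recharging bandits. In \emph{Proceedings of FOCS}, 2018.

\bibitem[Kenyon et~al.(2000)]{KenyonSY00}
C.~Kenyon, N.~Schabanel, and N.~Young. Polynomial-time approximation scheme for data broadcast. In \emph{Proceedings of STOC}, 2000.

\bibitem[Khanna and Zhou(2000)]{KhannaZ00}
S.~Khanna and S.~Zhou. On indexed data broadcast. \emph{Journal of Computer and System Sciences}, 60(3):575--591, 2000.

\bibitem[Kleinberg and Mishra(2026)]{KleinbergM26}
R.~Kleinberg and A.~Mishra. NP-hardness and a PTAS for the pinwheel problem. arXiv:2604.13974, 2026.

\bibitem[Korst et~al.(1996)]{KorstAL96}
J.~Korst, E.~Aarts, and J.~K. Lenstra. Scheduling periodic tasks. \emph{INFORMS Journal on Computing}, 8(4):428--435, 1996.

\bibitem[Segev(2023)]{Segev23}
D.~Segev. The continuous-time joint replenishment problem: $\eps$-optimal policies via pairwise alignment. arXiv preprint, February 2023.

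\bibitem[Shmoys and Tardos(1993)]{ShmoysT93}
D.~B. Shmoys and \'E.~Tardos. An approximation algorithm for the generalized assignment problem. \emph{Mathematical Programming}, 62:461--474, 1993.

\bibitem[Wei and Liu(1983)]{WeiL83}
W.~D. Wei and C.~L. Liu. On a periodic maintenance problem. \emph{Operations Research Letters}, 2(2):90--93, 1983.

\end{thebibliography}

\end{document}
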